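\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\e}{{\rm e}}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
\textbf{\Large End Points of the Supercritical Crossover Lines\\ in the Cell Fluid Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cell fluid model with Curie--Weiss attraction is studied on the basis of its exact equation of state, for any ratio $f>1$ of repulsion to attraction. It is proved that there is exactly one critical point between any two consecutive integer densities $n-1$ and $n$. The critical temperatures increase with $n$ to an explicit limit. Three crossover lines leave every critical point: the ridge of the isothermal compressibility, the ridge of the thermal expansion coefficient, and the exact counterpart of the line of zero effective chemical potential, $M=0$. All three terminate, although the last is unbounded in the quartic approximation. For large $n$ each line is followed from the critical point to its end, whose temperature and density are found up to vanishing corrections. The end temperatures grow logarithmically with $n$, so every supercritical isotherm crosses infinitely many lines of each kind.
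\end{abstract}

\section{Introduction}

Above its critical point (CP) a fluid can be taken from gas-like to liquid-like densities without a phase transition. A trace of the transition survives in the response functions, which pass through maxima along isotherms. The loci of these maxima leave CP together and then separate. They are commonly called Widom lines~\cite{Xu}. A related boundary is the symmetry line, on which the third cumulant of the particle number vanishes~\cite{PS}. For each such line one would like to know how far it extends. Explicit answers are available for the van der Waals equation~\cite{BR}.

Dobush, Kozlovskii and Romanik~\cite{DKR} addressed this question for a cell fluid with a modified Morse potential, using a quartic approximation to the mean-field equation of state. They found numerically that the ridge of the isothermal compressibility $\kappa_T$ disappears near $1.28\,T_c$ and that the ridge of the thermal expansion coefficient $\alpha_P$ fades beyond $1.35\,T_c$. Their third line, on which the effective chemical potential $M$ is zero, continues to infinite temperature.

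The cell model with Curie--Weiss attraction can be solved without this approximation. The existence of a phase transition in it was proved in~\cite{KKD}. Numerical work points to an infinite sequence of critical points, with increasing temperatures and no triple points~\cite{KD,special}. Exact expressions for the response functions were given in~\cite{resp}, where their repeated maxima are displayed graphically. Explicit treatments exist for the strong-repulsion limit~\cite{DS,special} and for at most two particles per cell~\cite{double}. The single-cell partition function is a deformed exponential. Its oscillations at fixed temperature and large argument go back to de Bruijn~\cite{dB}, its smooth asymptotics is given in~\cite{DS}, and theta-function formulas are announced in~\cite{special} (see also~\cite{GS}). To our knowledge, the sequence of critical points has not been established rigorously, and the extent of the crossover lines of the exact model has not been determined.

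In this paper we establish the whole sequence of critical points and prove that the three lines leave each of them and terminate. For all critical points of sufficiently high order we prove that the $\kappa_T$ line ends first, the $\alpha_P$ line second and the $M=0$ line last, and we compute the end points. This requires asymptotics that are uniform in temperature. Two classical tools are also used: the convex ordering of distributions~\cite{KN,Whitt} and Sturm's method of counting intersections of solutions of a parabolic equation~\cite{Ang,Gal}.

Section~\ref{sec:eos} contains the equation of state and the analysis of its critical points. Section~\ref{sec:lines} deals with the crossover lines. Two auxiliary statements are proved in the Appendices.

\section{The equation of state and its critical points}\label{sec:eos}

\subsection{The model}

The volume is divided into $N_v$ cells of volume $v$. If they contain $m_1,\dots,m_{N_v}$ particles, the energy is
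\[
-\frac{J_1}{2N_v}\Big(\sum_l m_l\Big)^2+\frac{J_2}{2}\sum_l m_l^2,\qquad f=\frac{J_2}{J_1}>1 .
\]
We set $J_1=v=k_{\rm B}=1$, so that the density $\rho$ is the mean occupancy of a cell, and write
\[
p=\frac{f}{2T},\qquad h=\frac1{2p}=\frac Tf,\qquad \lambda=\frac{\pi^2}{p}=\frac{2\pi^2T}{f},\qquad q=\e^{-\lambda},\qquad a=1-\frac1f .
\]
In the thermodynamic limit the pressure is exactly~\cite{KKD,resp}
\begin{equation}\label{eos}
\frac PT=\max_x\Big[\psi(x)-\frac T2\Big(x-\frac\mu T\Big)^2\Big],\qquad
\psi(x)=\ln\sum_{m\ge0}\frac{\e^{xm-pm^2}}{m!},
\end{equation}
where a function of $T$ has been absorbed in the chemical potential $\mu$.

The single-cell law $\pi_m=\e^{xm-pm^2-\psi}/m!$ has mean $\rho=\psi_x$ and variance $u=\psi_{xx}$. We regard $u$ as a function of $\rho$ and $p$. Let $\varphi(\rho)$ be the Legendre transform of $\psi$. Then \eqref{eos} becomes
\[
P=\max_\rho\,[\mu\rho-F(\rho)],\qquad F=T\varphi-\frac{\rho^2}2,\qquad F_{\rho\rho}=\frac Tu-1 .
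\]
Coexistence intervals are the components of the set on which $F$ exceeds its convex envelope. Outside them $P=T\psi-\rho^2/2$. From $\psi=\rho\varphi_\rho-\varphi$ and $\partial_p\varphi=u+\rho^2$ we obtain the response functions (cf.~\cite{resp})
\begin{gather}
\chi\equiv\Big(\frac{\partial\rho}{\partial\mu}\Big)_T=\frac1{F_{\rho\rho}},\qquad
\kappa_T=\frac{\chi}{\rho^2},\qquad \alpha_P=\beta_V\kappa_T,\label{resp}\\
\beta_V\equiv\Big(\frac{\partial P}{\partial T}\Big)_\rho=\psi-p\rho^2+p\,(u-\rho u_\rho).\label{bV}
\end{gather}
Differentiating $\partial_p\varphi=u+\rho^2$ twice in $\rho$ gives a parabolic equation,
\begin{equation}\label{pde}
-\partial_p u=u^2(u_{\rho\rho}+2).
\end{equation}

The equation of state of~\cite{DKR} results from the right-hand side of \eqref{eos} when $p$ is frozen, the coupling $1/T$ is replaced by their $\beta W(0)$, and $\psi$ is replaced by a Taylor polynomial of degree four. In their notation, above $T_c$,
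\[
\frac{\partial\rho}{\partial M}=-1+\frac{1}{\beta W(0)\,(|d|+|g_4|\bar\rho_0^{\,2}/2)},
\]
and $\bar\rho_0$ vanishes only at $M=0$. Thus $M=0$ is precisely the ridge of $\chi$, on which the third cumulant of the particle number vanishes, as in the Ising model without a field. This property needs no truncation. We take it as the definition of the $M=0$ line, which is therefore the locus of maxima of $u$.

For the Morse parameters of~\cite{DKR} the truncation cannot be removed. There $\beta W(0)-2p$ has the sign of $B-1-A_\gamma\approx0.12$, so the attraction dominates and the untruncated pressure is infinite. All statements below concern the stable model \eqref{eos}.

\subsection{Comparison with the discrete Gaussian law}

Consider the law on $\mathbb Z$ with weights $\e^{xm-pm^2}$, where $x=2p\nu$. By Poisson summation the logarithm of its normalization is $p\nu^2+Z(\nu)+\frac12\ln(\pi/p)$, where
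\begin{equation}\label{Z}
Z(\nu)=\ln\sum_{k\in\mathbb Z}q^{k^2}\e^{2\pi ik\nu}
={\rm const}+\sum_{k\ge1}\frac{(-1)^{k+1}\cos2\pi k\nu}{k\sinh k\lambda}.
\end{equation}
The last form follows from Jacobi's product, which also shows that $Z$ decreases on $[0,\frac12]$. A prime will denote $\partial/\partial\nu$. The mean is $\nu+hZ'$, which equals $\nu$ at integers and half-integers. The variance is $G=h(1+hZ'')$. As a function of the mean we write it $G(\rho,p)$.

By the classical formula \eqref{dn} of Appendix~\ref{app:oval}, the only stationary points of $G$ are nondegenerate maxima $G_+(p)$ at half-integers and nondegenerate minima $G_-(p)<h$ at integers. From \eqref{Z},
\begin{equation}\label{Gplus}
2pG_+(p)=1+2\sum_{k\ge1}\frac{k\lambda}{\sinh k\lambda}.
\end{equation}
This increases from $1$ to $\infty$ with $p$, and its derivative is positive.

In contrast, $pG_-(p)$ decreases. Indeed, at $\nu=0$ we have $\langle m^4\rangle\ge\langle m^2\rangle$, so
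\[
\partial_p(pG_-)=G_--p\,{\rm Var}(m^2)\le G_-(1-p+pG_-)<0\qquad(p\ge\tfrac32).
\]
The identity $pG_-(p)+\lambda G_-(\lambda)=\frac12$, again from Poisson summation, extends this to $p\le\pi$.

If the mean $\theta$ lies in $[0,1]$, then $\xi=x-p$ lies in $[-p,p]$. Pairing $m=j+1$ with $m=-j$ gives
\begin{equation}\label{omega}
G-\theta(1-\theta)=\langle m(m-1)\rangle\le\sum_{j\ge1}j(j+1)\,\e^{-pj(j+1)}\frac{\cosh(j+\frac12)\xi}{\cosh\frac12\xi}.
\end{equation}
The right-hand side is $O(\e^{-p})$ as $p\to\infty$, uniformly in $\theta$.

We now use the following criterion~\cite{KN,Whitt}. \emph{If two distinct laws $\pi,\tilde\pi$ have the same mean and $\pi/\tilde\pi$ is log-concave, then $\langle g\rangle_\pi\le\langle g\rangle_{\tilde\pi}$ for convex $g$, strictly so for strictly convex $g$.} The reason is that $\{\pi>\tilde\pi\}$ is an interval. After subtracting from $g$ its chord over this interval (a supporting line if the interval is a point), every term of $\sum_m g(m)(\pi_m-\tilde\pi_m)$ is nonpositive.

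We compare the single-cell law with the discrete Gaussian and Poisson laws of the same mean. We also compare its shift by one with the single-cell law of mean $\rho+1$. Up to exponential factors the three ratios are $1/m!$, $\e^{-pm^2}$ and $m$, all log-concave. Hence
\begin{equation}\label{order}
\theta(1-\theta)<u(\rho)<G(\rho),\qquad u(\rho)<\rho,\qquad u(\rho)<u(\rho+1).
\end{equation}
Here $\theta$ is the fractional part of $\rho$, and $\theta(1-\theta)$ is the least variance of an integer variable with mean $\rho$.

Suppose that $\psi_x(x)=n$ is an integer. The choice $g(m)=\e^{ym}$ and the maximality of $Z$ at integers give $\psi(x+y)-\psi(x)\le ny+hy^2/2$. The Legendre transform of this inequality is
\begin{equation}\label{integer}
F(\rho)\ge F(n)+F_\rho(n)(\rho-n)+\tfrac12(f-1)(\rho-n)^2 .
\end{equation}
So integer densities are one-phase states at every temperature, and the windows $W_n=(n-1,n)$ can be studied separately.

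\subsection{The critical points}

Let $\rho_0\in W_n$ be a point at which $u_\rho=0$ and $u>h$, for some $p=p_0$. We show that
\begin{equation}\label{key}
\rho_0\text{ is the strict maximum of }u\text{ on }W_n,\qquad u_{\rho\rho}(\rho_0)<0,\qquad \partial_p(pu)(\rho_0)>0 .
\end{equation}

By \eqref{Gplus} and \eqref{order} there is $b\in(0,1)$ with $b^2G_+(b^2p_0)=u(\rho_0,p_0)$. The function
\[
\tilde u(\rho,p)=b^2\,G\Big(\frac{\rho-\rho_0}{b}+\frac12,\;b^2p\Big)
\]
solves \eqref{pde}, since $G$ does. The difference $\Delta=u-\tilde u$ has a multiple zero at $(\rho_0,p_0)$ and obeys the linear equation
\[
-\partial_p\Delta=u^2\Delta_{\rho\rho}+(u+\tilde u)(\tilde u_{\rho\rho}+2)\Delta .
\]
It is negative at both ends of $W_n$ for all $p$, because $\tilde u\ge b^2G_-(b^2p)\ge G_-(p)$, while $u<G_-(p)$ at integers. For $n=1$ the bound $u<\rho$ allows the left end to be replaced by a small positive density on any compact range of $p$.

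Sturm's theorem~\cite{Ang} applies. It states that \emph{the number of zeros of $\Delta$ in $W_n$, counted with multiplicity, does not decrease with $p$, and a zero of order $k$ splits into $k$ simple zeros when $p$ is slightly increased.} (In our analytic setting, the leading part of $\Delta$ at such a zero is a heat polynomial. For larger $p$ it is a rescaled Hermite polynomial, with $k$ simple real zeros.)

Assume that there are at least three zeros at $p_0$. At a slightly larger $p$ there are three simple zeros, and they survive a small shift of $\rho_0$. We may therefore assume that neither end of $W_n$ belongs to the set $\rho_0+b(\mathbb Z+\frac12)$ and that at least three zeros exist for all large $p$.

By \eqref{omega} and \eqref{order}, as $p\to\infty$ the function $u$ tends uniformly to the parabola $\theta(1-\theta)$. Likewise $\tilde u$ tends to a chain of parabolic arcs with the same second derivative, joined in cusps at the points of the above set. The limit of $\Delta$ is thus concave and piecewise linear. It is negative at the ends of $W_n$ and positive at the cusps inside. It has at most two zeros, which are simple and lie inside linear pieces. Near them the convergence is $C^1$, because $u_\rho$ is the ratio of the third and second cumulants, likewise for $\tilde u_\rho$, and both laws tend to two-point laws with all moments. Hence there are at most two zeros for large $p$, a contradiction.

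The zero at $\rho_0$ is therefore exactly double and is the only one. Consequently $u<\tilde u\le u(\rho_0)$ elsewhere in $W_n$, and $u_{\rho\rho}<\tilde u_{\rho\rho}<0$ at $\rho_0$. By \eqref{pde} and \eqref{Gplus}, $\partial_p(pu)>\partial_p(p\tilde u)>0$ there. This proves \eqref{key}.

Let $u_n(p)$ be the supremum of $u$ on $W_n$. By \eqref{order}, $\frac14<u_n<u_{n+1}<G_+$. Whenever $2pu_n>1$ the supremum is attained inside $W_n$, and $2pu_n$ increases strictly with $p$ by \eqref{key}. The equation $2pu_n=f$, that is $u_n=T$, thus has exactly one solution $T=T_n$.

For $T>T_n$ we have $F_{\rho\rho}>0$ on $W_n$. For $T<T_n$ the set $\{F_{\rho\rho}<0\}=\{u>T\}$ is a single interval in $W_n$, by \eqref{key}. Every coexistence interval must meet this set, so by \eqref{integer} there is exactly one in $W_n$. We arrive at the following statement; the limit in it is proved in Section~\ref{sec:ends}.

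\begin{result}\label{r1}
For every $f>1$ and $n\ge1$ the window $W_n$ contains exactly one critical point $C_n$, and $F_{\rho\rho\rho\rho}>0$ there. The window contains one coexistence interval below the temperature $T_n$ of $C_n$ and none above it. There are no triple points. Moreover, $\frac14<T_1<T_2<\cdots$ and $T_n\to T_\infty=f\lambda_\infty/(2\pi^2)$, where $\lambda_\infty$ is the unique positive root of
\begin{equation}\label{Tinf}
1+2\sum_{k\ge1}\frac{k\lambda}{\sinh k\lambda}=f .
\end{equation}
\end{result}

For $f=1.5$, three terms of the series give $T_\infty\approx0.256$. This is consistent with the values $0.251285$, $0.253109$ and $0.253838$ reported for $T_1,T_2,T_3$ in~\cite{resp}.

\section{Crossover lines of the supercritical fluid}\label{sec:lines}

\subsection{The lines near the critical points}

By a crossover line we mean a curve of one-phase states at which $\kappa_T$, $\alpha_P$ or $\chi$ has a local maximum along the isotherm. By \eqref{resp}, the density derivatives of these functions have the signs of
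\[
-(\rho^2F_{\rho\rho})_\rho,\qquad (\beta_V)_\rho\,\rho^2F_{\rho\rho}-\beta_V(\rho^2F_{\rho\rho})_\rho,\qquad -F_{\rho\rho\rho}.
\]
All three expressions vanish at $C_n$. Their density derivatives there equal $-F_{\rho\rho\rho\rho}$ multiplied by $\rho^2$, $\beta_V\rho^2$ and $1$, respectively. The coefficient $\beta_V$ can be negative in this model~\cite{resp}, but Appendix~\ref{app:bV} shows that it is positive at every $C_n$. The implicit function theorem, together with $P_\rho=0$ at $C_n$, gives the next statement.

\begin{result}\label{r2}
For every $f>1$ and $n\ge1$, exactly one line of maxima of each of $\kappa_T$, $\alpha_P$ and $\chi$ leaves $C_n$ towards higher temperatures. Near $C_n$ these lines are analytic. In the pressure--temperature plane they have the common initial slope $\beta_V(C_n)>0$.
\end{result}

\subsection{The response functions at high density or temperature}

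From now on $T\ge\frac14$, and constants may depend on $f$. We parametrize isotherms by $\nu>0$, where $x=\ln\nu+2p\nu$; this is the Lambert-function variable of~\cite{DS}. Writing $\e^{-p(m-\nu)^2}$ as a Fourier integral and summing over $m$, we get the identity
\begin{equation}\label{int}
\psi=p\nu^2+\nu+\ell,\qquad
\e^{\ell}=\sqrt{\frac h{2\pi}}\int_{-\infty}^{\infty}\exp\Big[\nu(\e^{iy}-1-iy)-\frac{hy^2}2\Big]dy .
\end{equation}
Put $L=\nu+h$ and $r=h\nu\ell'/L$. Since $d\nu/dx=h\nu/L$, equations \eqref{resp} and \eqref{bV} take the exact form
\begin{gather}
\rho=\nu+r,\qquad u=\frac{h\nu}{L}(1+r'),\qquad (\ln u)'=\frac{h}{\nu L}+\frac{r''}{1+r'},\label{ex1}\\
\kappa_T=\frac1{f\nu^2Y},\qquad \alpha_P=\frac{\Gamma}{f\nu Y},\qquad
Y=\frac{\rho^2}{\nu^2}\Big[\frac{L}{\nu(1+r')}-\frac1f\Big],\label{ex2}\\
\Gamma\equiv\frac{\beta_V}{\nu}=1+\frac\ell\nu-\frac{\nu\ell'}{L}-\frac{h\nu\ell'^2}{2L^2}+\frac{1+r'}{2L}
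-\frac{\rho}{2\nu}\Big[\frac h{L^2}+\frac{\nu r''}{L(1+r')}\Big].\label{ex3}
\end{gather}
We estimate these quantities for large $L$. This covers all states outside a bounded part of the $(\rho,T)$ plane.

Splitting the integral in \eqref{int} into periods gives
\[
\e^\ell=\sqrt{\frac h{2\pi}}\sum_{k\in\mathbb Z}q^{k^2}\e^{-2\pi ik\nu}I_k,\qquad
I_k=\int_{-\pi}^{\pi}\exp\Big[\nu(\e^{iy}-1-iy)-\frac{hy^2}2-\frac{\lambda ky}{\pi}\Big]dy .
\]
Fix a real point $(\nu_0,h_0)$ and let $\nu,h$ be complex, with $|\nu-\nu_0|+|h-h_0|\le L_0/5$. We have $1-\cos y\ge2y^2/\pi^2$ and $|\e^{iy}-1-iy|\le y^2/2$, so the integrand of $I_0$ is bounded by $\e^{-L_0y^2/10}$. Its exponent is $-Ly^2/2+O(L_0|y|^3)$. Therefore $I_0=\sqrt{2\pi/L}\,[1+O(L_0^{-1/2})]$.

Write $\ell=\ell_0+\ell_1$ with $\ell_0=\ln(\sqrt{h/2\pi}\,I_0)$. At real points Cauchy's inequalities yield
\begin{equation}\label{smooth}
\ell_0=O(\ln L),\qquad \ell_0^{(j)}=O(L^{-j})\quad(j\ge1).
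\end{equation}
The remainder $\ell_1$ is treated separately in two regions.

\medskip\noindent\emph{Region I: $\lambda\ge40\ln L$.}
For $|\nu-\nu_0|\le1$, the part $|y|>\pi$ contributes $O(\e^{-\lambda/4})$ to $\e^\ell$. Hence $\ell_1$ and its $\nu$-derivatives are $O(L^{-9})$. It follows that $\ell^{(j)}=O(L^{-j})$ for $1\le j\le4$ and $r^{(j)}=O(hL^{-1-j})$ for $0\le j\le3$.

Since $\ell(0)=0$, we have $\ell/\nu=\int_0^1\ell'(t\nu)\,dt$, and the whole path lies in Region I. Thus $\ell/\nu=O(L^{-1}\ln L)$ and $(\ell/\nu)'=O(L^{-2}\ln L)$. By \eqref{ex3}, $\Gamma-1$ and $\Gamma'$ obey the same two bounds. Finally, $\rho/\nu=1+h\ell'/L$ and $\nu Y=(\rho/\nu)^2[h+a\nu-Lr'/(1+r')]$. Substitution gives
\begin{align*}
(\ln\kappa_T)'&=-\frac1\nu-\frac a{h+a\nu}+O(L^{-2})<0,\\
(\ln\alpha_P)'&=-\frac a{h+a\nu}+O(L^{-2}\ln L)<0,\\
(\ln u)'&=\frac h{\nu L}+O(hL^{-3})>0 .
\end{align*}
No crossover line enters this region.

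\medskip\noindent\emph{Region II: $\lambda\le40\ln L$.}
Here $\nu/L\to1$. In a small complex neighborhood of $(\nu_0,\lambda_0)$ of fixed size, the Gaussian bound on the integrand gives
\[
|I_k/I_0-1|\le C|k|\lambda_0L_0^{-1/2}\exp(Ck^2\lambda_0^2/L_0).
\]
The theta series in \eqref{Z} is bounded away from zero there. Summing over $k\ne0$, we obtain
\begin{equation}\label{osc}
\ell_1=Z+O(q\lambda L^{-1/2}).
\end{equation}
By Cauchy's inequalities this may be differentiated in $\nu$ and $\lambda$. The error is small compared with the amplitude $q$ of the oscillations, which is what we shall need.

Let $\varepsilon$ denote any function that is $O(L^{-1/2}\ln^CL)$ for some $C$, together with its derivatives in $\nu$ and $\lambda$. Let $\sigma$ denote any slowly varying function, in the sense that $\sigma=\varepsilon$ and $\sigma'=\varepsilon/L$. By \eqref{smooth} and \eqref{osc}, $r=r_0+hZ'+q\varepsilon$ with $r_0^{(j)}=O(hL^{-1-j})$. The factor $1+hZ''=G/h$ is bounded above and away from zero, and the product of $\sigma$ with a derivative of $hZ$ is of type $q\varepsilon$. Equations \eqref{ex2} and \eqref{ex3} then give $Y=g+\sigma+q\varepsilon$ and $\Gamma=\gamma+\sigma+q\varepsilon$, with the periodic functions
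\begin{equation}\label{gg}
g=\frac hG-\frac1f,\qquad \gamma=1-Z'-\frac{G'}{2G}.
\end{equation}
Consequently the derivatives of $\kappa_T$, $\alpha_P$ and $\chi$ along an isotherm have the signs of
\begin{align}
E_\kappa&\equiv-Y'-2Y/\nu=-g'-2g/\nu+(q+\nu^{-1})\varepsilon,\label{Ek}\\
E_\alpha&\equiv\Gamma'Y-\Gamma Y'-\Gamma Y/\nu=\gamma'g-\gamma g'-\gamma g/\nu+(q+\nu^{-1})\varepsilon,\label{Ea}\\
E_M&\equiv(\ln u)'=G'/G+h/\nu^2+(q+h\nu^{-2})\varepsilon.\label{EM}
\end{align}
A maximum corresponds to a change of sign from plus to minus. Since $\rho=\nu+hZ'+o(1)$, the ends of $W_n$ correspond to $\nu=n-1+o(1)$ and $\nu=n+o(1)$.

\subsection{The end points}\label{sec:ends}

First let $\lambda\le\Lambda$, where $\Lambda$ is a large constant, and let $n\to\infty$. By \eqref{ex1}, $u-G\to0$ uniformly on $W_n$. Together with \eqref{Gplus}, this proves the limit $T_n\to T_\infty$ in Result~\ref{r1}.

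The functions $E_\kappa$ and $E_M$ converge, with derivatives, to positive multiples of $G'$. Each therefore has one simple downward zero in $W_n$, and its zeros near the ends of $W_n$ are upward. The function $E_\alpha$ converges to $\gamma'g-\gamma g'$. Appendix~\ref{app:oval} shows that this limit is negative at integers for all $\lambda$, and that it has exactly two zeros per period, both simple, for $\lambda\ge\lambda_\infty$. By continuity the latter property also holds slightly below $\lambda_\infty$, and so it covers all $T\ge T_n$ when $n$ is large. Thus each response function has exactly one maximum in $W_n$ from $T_n$ up to $\lambda=\Lambda$. It depends analytically on $T$ and continues the line of Result~\ref{r2}.

Now let $\lambda\ge\Lambda$ within Region II. Then $Z=2q\cos2\pi\nu+O(q^2)$. Up to terms $O(\lambda^2q^2)$,
\[
g=a+4\lambda q\cos2\pi\nu,\qquad \gamma=1-4\pi(\lambda-1)q\sin2\pi\nu,\qquad G'/G=8\pi\lambda q\sin2\pi\nu .
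\]
Set $\eta=\arctan\pi a$. On $W_n$, equations \eqref{Ek}--\eqref{EM} become
\begin{align*}
\frac{E_\kappa}{8\pi\lambda q}&\simeq\sin2\pi\nu-w_\kappa,& w_\kappa&=\frac{a\,\e^\lambda}{4\pi\lambda n},\\
\frac{E_\alpha\cos\eta}{8\pi\lambda q}&\simeq\sin(2\pi\nu-\eta)-w_\alpha,& w_\alpha&=\frac{a\,\e^\lambda\cos\eta}{8\pi\lambda n},\\
\frac{E_M}{8\pi\lambda q}&\simeq\sin2\pi\nu+w_M,& w_M&=\frac{\e^\lambda}{16\pi^3n^2}.
\end{align*}
In each line the error is $(1+w)\,o(1)$ as $\min(\lambda,n)\to\infty$, together with two derivatives in $\nu$ and $\lambda$.

For $w\ge2$ there are no zeros. For $w\le2$ the left-hand side decreases on just one arc of $W_n$, between a nondegenerate maximum and a nondegenerate minimum close to those of the sine. This arc stays away from the ends of $W_n$, because $0<\eta<\pi/2$. A downward zero exists exactly when the two extreme values have opposite signs, and it is then unique and simple.

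One extreme value never vanishes. The other can vanish only at $w=1+o(1)$, where its $\lambda$-derivative is $-1+o(1)$ in the first two cases and $1+o(1)$ in the third. So it vanishes at exactly one value of $\lambda$. At that value the maximum of the response function merges with a minimum. Solving $w=1+o(1)$ gives the temperature of the end point, and the extremum of the sine gives its density.

\begin{result}\label{r3}
Let $f>1$ and let $n$ be sufficiently large. Each of $\kappa_T$, $\alpha_P$ and $\chi$ has exactly one maximum in $W_n$ for $T_n<T<T_n^X$ and none for $T\ge T_n^X$, where $X=\kappa,\alpha,M$, respectively. The maxima form an analytic line that starts at $C_n$ and ends by merging with a line of minima. Up to terms that vanish as $n\to\infty$, the end points are
\begin{align}
T_n^\kappa&=\frac f{2\pi^2}\ln\frac{4\pi\,n\ln n}{a},&\rho_n^\kappa&=n-\frac34,\label{endk}\\
T_n^\alpha&=\frac f{2\pi^2}\ln\frac{8\pi\sqrt{1+\pi^2a^2}\;n\ln n}{a},&\rho_n^\alpha&=n-\frac34+\frac{\arctan\pi a}{2\pi},\label{enda}\\
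T_n^M&=\frac f{2\pi^2}\ln(16\pi^3n^2),&\rho_n^M&=n-\frac14 .\label{endM}
\end{align}
\end{result}

In particular, $T_n^\kappa<T_n^\alpha<T_n^M$ for large $n$, and
\[
T_n^\alpha-T_n^\kappa\to\frac f{2\pi^2}\ln\big(2\sqrt{1+\pi^2a^2}\big),\qquad \frac{T_n^M}{T_n^\kappa}\to2 .
\]
The last limit does not depend on the interaction constants.

The same analysis controls the lines of low order. We have seen that no maximum lies on the isochore $\rho=N$ at any $T\ge\frac14$, if the integer $N$ is large. A line that starts below this isochore cannot cross it. At sufficiently high temperature all states with $\rho\le N$ belong to Region I, which contains no maxima. This proves the first part of our last statement. The second part follows from $T_n<T_\infty$ and $T_n^X\to\infty$.

\begin{result}\label{r4}
For every $f>1$ and every $n\ge1$, including the gas--liquid critical point $n=1$, all three lines leaving $C_n$ terminate at finite temperature, density and pressure. Nevertheless, every isotherm with $T\ge T_\infty$ crosses infinitely many lines of each kind.
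\end{result}

The contrast with the unbounded $M=0$ line of~\cite{DKR} has a simple origin. The second derivative of a quartic polynomial is symmetric about its maximum, which ties that line to the critical isochore. In the exact model the factor $1/m!$ produces the term $h/\nu^2$ in \eqref{EM}, and this term eventually exceeds the oscillations. On the other hand, \eqref{key} and $u_n>\frac14$ show that the $M=0$ line cannot end below $T=f/4$. It thus becomes unbounded as $f\to\infty$, where the model reduces to the symmetric lattice gas~\cite{special}.

\section{Conclusions}

The critical points and crossover lines of the Curie--Weiss cell fluid have been derived from its exact equation of state. There is one critical point in each unit interval of density, and the critical temperatures increase to the limit fixed by \eqref{Tinf}. Each critical point is the origin of a compressibility line, a thermal expansion line and an $M=0$ line, and each of these has an end. For high orders the ends are given by \eqref{endk}--\eqref{endM}. They move to infinite temperature with the order, so no isotherm is free of maxima. For the first few lines we have proved termination, but have not determined the coordinates or the ordering of the end points.

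\appendix

\section{The thermal pressure coefficient at the critical points}\label{app:bV}

At $C_n$ write $\rho=n-1+\theta$. Since $u_\rho=0$, formula \eqref{bV} reads
\[
\beta_V=S+\rho(x-2p\rho),\qquad S=-\sum_m\pi_m\ln(m!\,\pi_m).
\]
Among laws with mean $\rho$, the law $\pi$ maximizes $S-p\langle m^2\rangle$, and the law on $\{n-1,n\}$ minimizes $\langle m^2\rangle$. So $S$ is at least its value for that two-point law.

A shift of the summation index gives $\e^{x-p}\langle\e^{-2pm}\rangle=\rho$. For the discrete Gaussian law with the same mean, whose parameter we denote here by $\nu$, it gives $\e^{2p\nu-p}\langle\e^{-2pm}\rangle=1$. Convex ordering then yields $x\ge2p\nu+\ln\rho$, that is, $x-2p\rho\ge\ln\rho-Z'(\nu)$. Hence $\beta_V\ge Q_n-\rho Z'(\nu)$, where
\[
Q_n=\rho\ln\rho-\theta\ln\theta-(1-\theta)\ln(1-\theta)-\ln(n-1)!-\theta\ln n .
\]

We have $Q_1=-(1-\theta)\ln(1-\theta)>0$. By concavity, $Q_1>0.3\,\theta$ for $\theta\le0.85$. The difference $Q_{n+1}-Q_n$ increases with $\theta$, since its derivative is $\ln(1+1/\rho)-\ln(1+1/n)$. At $\theta=0$ it is zero for $n=1$ and at least $\ln2$ for $n\ge2$. For $n=1$ and $\theta=\frac12$ it equals $\frac32\ln\frac32>0.6$. Thus $Q_n>0$ always, and $Q_n>0.3\rho$ for $\frac12\le\theta\le0.85$.

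For $\theta\le\frac12$ we have $Z'\le0$, and so $\beta_V>0$. For $\theta>\frac12$ it suffices to show that $\theta\le0.85$ and $Z'\le0.3$. We reduce $\nu$ modulo one to $(\frac12,1)$ and use $G>u=T>\max(h,\frac14)$.

\emph{Case $p\le\frac52$.} Here $q<0.02$ and $\lambda q<0.08$. From \eqref{Z},
\[
|Z'|\le\frac{4\pi q}{(1-q)(1-q^2)}<0.26,\qquad h|Z'|<0.06 .
\]
The inequality $G>h$ means $Z''>0$, which forces $\cos2\pi\nu<\sum_{k\ge2}kq^{k-1}<0.042$. So $\nu<0.76$ and $\theta=\nu+hZ'<0.82$.

\emph{Case $p\ge\frac52$.} Put $\delta=\theta-\frac12=\int_0^\xi G\,d\xi$. On the range of integration $G$ decreases and exceeds $\frac14$, so $\xi\le4\delta<2$. For $0\le\xi\le2$, formula \eqref{omega} gives
\[
G\le\tfrac14-\delta^2+2.01\,\e^{-2p}(2\cosh\xi-1).
\]
With $G>\frac14$ this implies $\delta<0.3$, hence $\theta<0.8$ and $\xi<1.2$. A second application gives $\delta<2.3\,\e^{-p}$. The same bound at $\xi=0$ shows that $G_+<0.27$, so $\xi>3.7\delta$. Therefore
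\[
Z'=2p\delta-\xi<2.3\,(2p-3.7)\,\e^{-p}\le4.6\,\e^{-2.85}<0.3 .
\]
This completes the proof that $\beta_V(C_n)>0$.

\section{The limiting profile of the thermal expansion coefficient}\label{app:oval}

Let $K,E$ and $\tilde K,\tilde E$ be the complete elliptic integrals of complementary moduli $k$ and $\tilde k$, chosen so that $\lambda=\pi K/\tilde K$. Put
\[
t=2\tilde K(\nu-\tfrac12),\quad D={\rm dn}^2(t,\tilde k),\quad d=k^2,\quad c_0=1-E/K,\quad c_1=\tilde E/\tilde K .
\]
The formula for Jacobi's zeta function and Legendre's relation~\cite{WW} give
\begin{equation}\label{dn}
Z''=4\tilde K^2(D-c_1),\qquad G=\frac{K^2}{\pi^2}(D-c_0),\qquad h=\frac{K^2}{\pi^2}(c_1-c_0).
\end{equation}
The function $D$ oscillates between $d$ and $1$ according to $D_t^2=\Pi(D)\equiv4D(D-d)(1-D)$. Its mean is $c_1$. The ratio $c_0/d$ is the average of $\sin^2y$ with the weight $(1-d\sin^2y)^{-1/2}$, which increases with $\sin^2y$. Hence
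\begin{equation}\label{ineq}
d/2<c_0<d<c_1<1 .
\end{equation}

Set $U=D-c_0$ and $V=U_t+UZ'/\tilde K$. By \eqref{gg},
\begin{equation}\label{affine}
U\gamma=U-\tilde KV,\qquad Ug=c_1-c_0-U/f .
\end{equation}
We claim that the closed curve $(U,V)$ is strictly convex. Its slope is
\[
\frac{V_t}{U_t}=\frac{U_{tt}+2U(D-c_1)}{U_t}+\frac{Z'}{\tilde K}.
\]
With $j$ running over the roots $0,d,1$ of $\Pi$, we have
\[
(\ln|U_t|)_{tt}=-\sum_j\Big[\frac{\Pi_D(j)}{4(D-j)}+D-j\Big],\qquad \frac{2U_{tt}}{U_t^2}=\sum_j\frac1{D-j}.
\]
Differentiating the slope with the help of these identities, we find
\begin{equation}\label{curv}
-\Big(\frac{V_t}{U_t}\Big)_t=c_1-c_0+\sum_j\frac{R_j}{D-j},\qquad R_j=\tfrac14\Pi_D(j)+(j-c_0)(j-c_1).
\end{equation}
The inequalities \eqref{ineq} give
\begin{align*}
R_d&=d(1-d)-(d-c_0)(c_1-d)>0,\\
R_0+R_d&=c_1(2c_0-d)-c_0d>-c_0d,\\
-R_1&=1-d-(1-c_0)(1-c_1)>c_0(1-d).
\end{align*}
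For $d<D<1$ the terms $j=0$ and $j=d$ in \eqref{curv} together exceed $-c_0$, and the term $j=1$ exceeds $c_0$. Hence $U_tV_{tt}-V_tU_{tt}<0$. At the turning points $D=j\in\{d,1\}$ this quantity equals $-\Pi_D(j)R_j$, which is also negative. The curvature thus never vanishes, and the tangent is vertical exactly twice per period. This proves the claim.

Both right-hand sides in \eqref{affine} vanish at the point $O$ with $U=f(c_1-c_0)$ and $V=U/\tilde K\ne0$. For $\lambda\ge\lambda_\infty$ we have $G_+\le fh$, that is, $\max U\le f(c_1-c_0)$. The rightmost point of the curve has $V=0$, so $O$ lies outside the curve.

The expression $U^2(\gamma'g-\gamma g')$ is a nonzero constant times the cross product of $(U,V)-O$ with the tangent vector. It vanishes only where the two tangents from $O$ touch the curve. These two zeros are simple, because the curvature is nonzero.

Finally, at integer $\nu$ and for any $\lambda$ we have $V=0$, $V_t=2R_d>0$, $g'=0$ and $g>0$. Therefore $\gamma'g-\gamma g'<0$ there.

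\begin{thebibliography}{99}\small
\bibitem{Xu} L.~Xu, P.~Kumar, S.V.~Buldyrev, S.-H.~Chen, P.H.~Poole, F.~Sciortino, H.E.~Stanley. \emph{PNAS} \textbf{102}, 16558 (2005).
\bibitem{PS} E.A.~Ploetz, P.E.~Smith. \emph{J. Phys. Chem. B} \textbf{123}, 6554 (2019).
\bibitem{BR} V.V.~Brazhkin, V.N.~Ryzhov. \emph{J. Chem. Phys.} \textbf{135}, 084503 (2011).
\bibitem{DKR} O.A.~Dobush, M.P.~Kozlovskii, R.V.~Romanik. Supercritical crossover lines in the cell fluid model. arXiv:2410.23694.
\bibitem{KKD} Yu.~Kozitsky, M.~Kozlovskii, O.~Dobush. A phase transition in a Curie-Weiss system with binary interactions. \emph{Condens. Matter Phys.} \textbf{23}, 23502 (2020).
\bibitem{KD} M.P.~Kozlovskii, O.A.~Dobush. Phase behavior of a cell model with Curie-Weiss interaction. arXiv:2112.00808.
\bibitem{special} O.A.~Dobush, M.P.~Kozlovskii, I.V.~Pylyuk, R.V.~Romanik, M.A.~Shpot. The cell fluid model with Curie-Weiss interactions: special cases and analytical results. arXiv:2605.22520.
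\bibitem{resp} O.A.~Dobush, M.P.~Kozlovskii, R.V.~Romanik, I.V.~Pylyuk, M.A.~Shpot. Thermodynamic response functions of the Curie-Weiss cell fluid model. I. Supercritical region. arXiv:2511.21485.
\bibitem{DS} O.A.~Dobush, M.A.~Shpot. A new special function related to a discrete Gauss-Poisson distribution and some physics of the cell model with Curie-Weiss interactions. arXiv:2412.05428.
\bibitem{double} R.V.~Romanik, O.A.~Dobush, M.P.~Kozlovskii, I.V.~Pylyuk, M.A.~Shpot. Phase diagram of a double-occupancy cell model of a fluid with Curie-Weiss interaction. arXiv:2607.01009.
\bibitem{dB} N.G.~de Bruijn. \emph{Indag. Math.} \textbf{15}, 449 (1953).
\bibitem{GS} S.~Gerhold, M.A.~Shpot. Asymptotics of a deformed exponential function via discrete Laplace's method. As cited in arXiv:2508.12613.
\bibitem{KN} S.~Karlin, A.~Novikoff. Generalized convex inequalities. \emph{Pacific J. Math.} \textbf{13}, 1251 (1963).
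\bibitem{Whitt} W.~Whitt. Uniform conditional variability ordering of probability distributions. \emph{J. Appl. Probab.} \textbf{22}, 619 (1985).
\bibitem{Ang} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.} \textbf{390}, 79 (1988).
\bibitem{Gal} V.A.~Galaktionov. \emph{Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications} (Chapman \& Hall/CRC, 2004).
\bibitem{WW} E.T.~Whittaker, G.N.~Watson. \emph{A Course of Modern Analysis}, 4th ed., Chs.~21--22 (Cambridge University Press, 1927).
\end{thebibliography}

\end{document}
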